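# Locating the zeros of the partition function for graph homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how far complex edge weights can move from 1 before the graph homomorphism partition function vanishes on a graph of maximum degree Δ. If directed edges or lists of colors are allowed, we find the exact radius for every Δ ≥ 3. It exceeds the previously known radius for each such Δ. For symmetric weights and two colors, we show that the best radius of the form α/Δ has α = 0.6527… . For symmetric weights, any number of colors and large Δ, we raise the known constant 0.561… to 0.6, a value which is impossible without symmetry.

## 1. Introduction and main results

**(1.1) The partition function.** We consider a finite simple graph $G=(V,E)$ and colors $1,\dots,k$. An edge $\{u,v\}$ has a complex weight $b^{uv}_{ij}=b^{vu}_{ji}$ when $u$ has color $i$ and $v$ has color $j$. A vertex $v$ has a weight $\lambda^v_i$ when it has color $i$. Put

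$$Q_G(B,\lambda)=\sum_{\phi:V\to\{1,\dots,k\}}\ \prod_{v\in V}\lambda^v_{\phi(v)}\prod_{\{u,v\}\in E}b^{uv}_{\phi(u)\phi(v)}.$$

We write $Q_G(B)$ if all vertex weights are 1. We call $B$ *symmetric* if $b^{uv}_{ij}=b^{uv}_{ji}$ for all edges and colors. In that case $Q_G(B)$ is the partition function of edge-colored homomorphisms of Barvinok and Soberón [BS17]. Non-symmetric weights describe homomorphisms of directed graphs, and 0-1 vertex weights describe list homomorphisms.

We write $B\in\mathcal U(\delta)$ if all edge weights satisfy $|b^{uv}_{ij}-1|\le\delta$. The imaginary unit is denoted by $\mathbf i$.

**(1.2) Earlier bounds.** Suppose that all degrees are at most $\Delta$. By [BS17, Theorem 1.6], $Q_G(B)\neq0$ for symmetric $B\in\mathcal U(\alpha/\Delta)$, with $\alpha=0.35$ in general, $\alpha=0.46$ for $\Delta\ge3$ and $\alpha=0.55$ for large $\Delta$. Barvinok [Ba16, Theorem 7.1.4] enlarged the radius to

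$$\max_{0<\theta<\pi/(3\Delta)}\sin\theta\,\cos\Delta\theta\ \sim\ \frac{0.561\ldots}{\Delta}.\tag{1.2.1}$$

This is the best bound known to us. Versions with precolored vertices or non-symmetric weights are used in [CLV21] and [Re23].

Larger discs are known for the Ising model without external field, that is, for $k=2$ with $b_{11}=b_{22}=1+x$ and $b_{12}=1-x$. There one can allow $|x|\le\tan\frac{\pi}{4(\Delta-1)}$ [GGH22] or $|x|\le(1-o(1))/(\Delta-1)$ [PRS23]. Theorem 1.5 below shows that for large $\Delta$ these radii do not extend to the whole polydisc.

**(1.3) Our results.** The first theorem settles the problem when directed edges or lists are allowed. For $\Delta\ge3$, let

$$\delta_\Delta=\max_{0\le\theta\le\pi/(2\Delta-2)}\sin\theta\,\cos\bigl((\Delta-1)\theta\bigr).$$

**(1.4) Theorem.** *Let $\Delta\ge3$.*

*(a) Suppose that $G$ has maximum degree at most $\Delta$, that $B\in\mathcal U(\delta_\Delta)$, and that each $\lambda^v$ is a non-negative non-zero vector. Then $Q_G(B,\lambda)\ne0$, for any number $k$ of colors.*

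*(b) For every $\delta>\delta_\Delta$ there are a tree $G$ of maximum degree at most $\Delta$ and $B\in\mathcal U(\delta)$, with $k=2$, such that $Q_G(B)=0$. On the same tree with $k=4$, there are a symmetric $B\in\mathcal U(\delta)$ and non-zero 0-1 vectors $\lambda^v$ such that $Q_G(B,\lambda)=0$.*

The radius (1.2.1) equals $\delta_{\Delta+1}$, so part (a) improves it for every $\Delta\geq3$. The first values, rounded down, are as follows.

| $\Delta$ | [BS17] | [Ba16] | Theorem 1.4 |
|---|---|---|---|
| 3 | 0.153 | 0.184 | 0.272 |
| 4 | 0.115 | 0.139 | 0.184 |
| 5 | 0.092 | 0.111 | 0.139 |

We still have $\Delta\delta_\Delta\to0.561\ldots$, so by part (b) no argument that ignores symmetry can improve the leading constant. The next two theorems improve it in the setting of [BS17]. Let $\omega=0.7390\ldots$ be the root of $\cos\omega=\omega$, and let

$$\alpha_*=2(1-\sin\omega)=\frac{2\omega\cos\omega}{1+\sin\omega}=0.6527\ldots$$

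**(1.5) Theorem.** *(a) Let $k=2$ and $\Delta\ge1$. If $G$ has maximum degree at most $\Delta$ and $B\in\mathcal U(\alpha_*/\Delta)$ is symmetric, then $Q_G(B)\ne0$.*

*(b) Let $k$ be even, let $\Delta\ge3$ and let*
$$\delta>\frac{2\alpha_*}{\pi}\tan\frac{\pi}{2(\Delta-1)}=\frac{\alpha_*}{\Delta-1}+O(\Delta^{-3}).$$
*Then $Q_G(B)=0$ for some tree $G$ of maximum degree at most $\Delta$ and some symmetric $B\in\mathcal U(\delta)$ that has the same matrix on every edge.*

*In particular, the constant $\alpha_*$ in (a) is optimal.*

**(1.6) Theorem.** *Let $\Delta\ge10^7$ and let $k$ be arbitrary. If $G$ has maximum degree at most $\Delta$ and $B\in\mathcal U(0.6/\Delta)$ is symmetric, then $Q_G(B)\ne0$. For $\Delta\ge1000$ the same holds with $0.58$ in place of $0.6$.*

Thus the best large-degree constant in [BS17, Theorem 1.6] that is valid for all $k$ lies between $0.6$ and $\alpha_*$. We do not determine it, and it remains open whether it equals $\alpha_*$.

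**(1.7) Approximation.** Fix $\beta>1$. By [BS17, Lemma 1.5 and Section 2], if $Q_G$ has no symmetric zeros in $\mathcal U(\delta)$, then for symmetric $B\in\mathcal U(\delta/\beta)$ one can approximate $Q_G(B)$ with relative error $\epsilon$ in deterministic time $(|E|k)^{O(\ln|E|-\ln\epsilon)}$. Each of our theorems therefore enlarges the domain of that algorithm. For a polynomial time implementation of the method with $\Delta$ and $k$ fixed, see [PR17].

**(1.8) The idea of the proofs.** Like [BS17] and [Ba16], Section 2 controls angles between restricted partition functions. We gain one degree by changing the color of a vertex on one incident edge at a time. This device comes from the recursions of Weitz [We06] and of Gamarnik and Katz [GK12], and Weitz's recursion is applied to Ising zeros in [GGH22]. Explicit trees show that the resulting estimates are sharp.

With many colors, symmetry no longer reduces the largest angle, but it does reduce the mean square of the effective field at a vertex. Section 3 therefore works with a norm that controls both the mean square and the maximum. A Dobrushin-type bound on derivatives lets us apply this on graphs with cycles.

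## 2. Proofs of Theorems 1.4 and 1.5

**(2.1) Narrow vectors.** We call a non-zero vector $z\in\mathbb C^k$ *$\psi$-narrow* if $z_j=|z_j|e^{\mathbf i\varphi_j}$, where all $\varphi_j$ lie in an interval of length $2\psi$. If $\psi<\pi/2$, projecting onto the middle direction gives

$$\Bigl|\sum_jz_j\Bigr|\ \ge\ \cos\psi\sum_j|z_j|\ >\ 0.\tag{2.1.1}$$

This is the inequality of [BS17, Lemma 3.2], attributed there to Bukh. The coordinatewise product of a $\psi$-narrow vector and a $\psi'$-narrow vector with no zero coordinates is $(\psi+\psi')$-narrow.

**(2.2) Lemma.** *Let $\Delta\ge2$, $0<\theta<\pi/(2\Delta)$ and $0<\delta\le\sin\theta$. Let $\mathcal M$ consist either of all, or of all symmetric, $k\times k$ matrices with entries within $\delta$ of $1$. Assume the following.*

*$(\ast)$ If $A\in\mathcal M$ and $z$ is $(\Delta-1)\theta$-narrow, then the coordinates of $Az$ are non-zero and the angle between any two of them is at most $2\theta$.*

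*Suppose that $G$ has maximum degree at most $\Delta$, that all edge matrices lie in $\mathcal M$, and that each $\lambda^v$ is $(\Delta-\deg v)\theta$-narrow. Then $Q_G(B,\lambda)\ne0$.*

*Proof.* For a vertex $u$, write $Q_G(B,\lambda)=\sum_i\lambda^u_iQ^u_i$, where $Q^u_i$ does not depend on $\lambda^u$. We prove by induction on $|V|$ that

(2.2.1) the vector $Q^u=(Q^u_i)$ has no zero coordinates and is $(\deg u)\theta$-narrow.

This makes $(\lambda^u_iQ^u_i)$ a $\Delta\theta$-narrow vector, so it implies $Q_G(B,\lambda)\ne0$ by (2.1.1).

For $|V|=1$ we have $Q_i^u=1$. In general, let $v_1,\dots,v_m$ be the neighbors of $u$. For colors $i_1,\dots,i_m$, let $S(i_1,\dots,i_m)$ be the partition function of $G-u$ in which the weights of each $v_l$ are changed to $\lambda^{v_l}_jb^{uv_l}_{i_lj}$. Then $Q^u_i=S(i,\dots,i)$.

Every edge weight has argument in $[-\theta,\theta]$, and each $v_l$ has lost one neighbor. So the changed weights satisfy the hypotheses for $G-u$, and all values of $S$ are non-zero.

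Fix all indices except $i_l$, and put $v=v_l$. Then

$$S(i_1,\dots,i_m)=\sum_jb^{uv}_{i_lj}z_j,\qquad z_j=\lambda^v_j\widetilde Q^v_j,$$

where $\widetilde Q^v$ is computed in $G-u$ and does not depend on $i_l$. By induction, $\widetilde Q^v$ has no zero coordinates and is $(\deg_Gv-1)\theta$-narrow. Hence $z$ is $(\Delta-1)\theta$-narrow. By $(\ast)$, changing $i_l$ turns $S$ by an angle of at most $2\theta$. Changing the indices one after another, we see that the angle between any two coordinates of $Q^u$ is at most $2m\theta<\pi$.

To deduce narrowness, replace each weight $b$ on the edges at $u$ by $1+t(b-1)$, where $0\le t\le1$. The preceding argument applies for every $t$, and at $t=0$ all $Q^u_i$ coincide. Choose continuous arguments $\varphi_i(t)$ of the $Q^u_i$ that agree at $t=0$. Each difference $\varphi_i(t)-\varphi_j(t)$ starts at $0$ and stays within $2m\theta<\pi$ of $2\pi\mathbb Z$. Hence it stays in $[-2m\theta,2m\theta]$, which proves (2.2.1). ∎

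**(2.3) Proof of Theorem 1.4.** Let $d=\Delta-1$.

(a) Let $\theta$ attain the maximum defining $\delta_\Delta$. Then $d\tan\theta\tan d\theta=1$, so $d\theta<1$ and $\Delta\theta<3/2<\pi/2$. If $z$ is $d\theta$-narrow and the entries of $A$ are within $\delta_\Delta$ of 1, then (2.1.1) gives

$$\left|\frac{(Az)_i}{\sum_jz_j}-1\right|\le\frac{\delta_\Delta}{\cos d\theta}=\sin\theta.$$

So $(\ast)$ holds. Non-negative non-zero vectors are $0$-narrow, and Lemma 2.2 applies.

(b) Choose $n$ with $\pi/(2n)\le\delta-\delta_\Delta$, and let $\psi_l=l\pi/(2n)$. Let $G$ be the complete $d$-ary tree of height $n$, with leaves at height $0$. Name the colors $\pm1$. For a vertex $v$ of height $l$ with parent $u$, put $\theta=\psi_{l+1}/d$ and

$$b^{uv}_{\sigma\tau}=1+\mathbf i\sigma\sin\theta\cos\psi_l\;e^{\mathbf i(\sigma\theta-\tau\psi_l)},\qquad\sigma,\tau=\pm1.$$

Then $|b^{uv}_{\sigma\tau}-1|\le\sin\theta\cos d\theta+\pi/(2n)\le\delta$. Moreover,

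$$\sum_\tau b^{uv}_{\sigma\tau}e^{\mathbf i\tau\psi_l}=2\cos\psi_l\bigl(1+\mathbf i\sigma\sin\theta\,e^{\mathbf i\sigma\theta}\bigr)=2\cos\psi_l\cos\theta\;e^{\mathbf i\sigma\theta}.$$

By induction, the subtree below a vertex of height $l$ and color $\sigma$ has partition function $c_le^{\mathbf i\sigma\psi_l}$, where $c_l>0$. Therefore $Q_G(B)=2c_n\cos(\pi/2)=0$.

For the symmetric example, use vertex weights to allow only colors $1,2$ at even heights and only colors $3,4$ at odd heights. On each edge, take the above $2\times2$ matrix and its transpose as the off-diagonal blocks of a $4\times4$ matrix, and set the other entries to 1. The partition function is unchanged. ∎

**(2.4) Proof of Theorem 1.5.** (a) If $\Delta=1$, each component of $G$ contributes a factor with positive real part. So let $\Delta\ge2$, $\theta=\omega/(\Delta-1)$ and $\delta=\alpha_*/\Delta$. Then $\Delta\theta\le2\omega<\pi/2$ and $\sin\theta\ge(\sin\omega)/(\Delta-1)>\delta$. By Lemma 2.2, it suffices to check $(\ast)$ for symmetric $2\times2$ matrices.

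Let $z$ be $\omega$-narrow, scaled so that $z_1+z_2=1$. Put

$$p=|z_1|+|z_2|,\qquad q=|z_1-z_2|,\qquad p_0=1/\cos\omega,\qquad q_0=\tan\omega.$$

By (2.1.1), $p\le p_0$. Let $2\psi\le2\omega$ be the angle between $z_1$ and $z_2$, with $\psi=0$ if one of them vanishes. Then

$$p^2-1=4|z_1z_2|\sin^2\psi,\qquad p^2-q^2=4|z_1z_2|\cos^2\psi.$$

Hence $p^2-q^2\ge(p^2-1)\cot^2\omega$. This can be rewritten as $q^2-q_0^2\le\kappa(p_0^2-p^2)$, where $\kappa=\cot^2\omega-1=0.203\ldots$ It follows that $q_0(q-q_0)\le\kappa p_0(p_0-p)$. Since $\kappa p_0<q_0$, we obtain

$$p+q\le p_0+q_0=2\omega/\alpha_*.$$

Now let $w=Az$. We have $|w_i-1|\le\delta p_0<1/\Delta$. By the symmetry of $A$,

$$|w_1-w_2|=\bigl|(a_{11}-1)z_1-(a_{22}-1)z_2+(a_{12}-1)(z_2-z_1)\bigr|\le\delta(p+q)\le\frac{2\omega}\Delta.$$

The segment $[w_1,w_2]$ is at distance at least $1-1/\Delta$ from the origin. So it subtends an angle of at most $2\omega/(\Delta-1)=2\theta$, as required.

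(b) Replacing each color by $k/2$ copies multiplies the partition function by $(k/2)^{|V|}$, so we may assume that $k=2$. Let $d=\Delta-1$. On every edge of the complete $d$-ary tree of height $n$, place the matrix

$$\begin{pmatrix}1+\mathbf i te^{-\mathbf i\omega}&1-t\\1-t&1-\mathbf ite^{\mathbf i\omega}\end{pmatrix},\qquad0\le t\le\delta.$$

The partition functions with the root colored 1 and 2 are $z_n$ and $\bar z_n$, where

$$z_0=1,\qquad z_{n+1}=\zeta_n^d,\qquad\zeta_n=z_n+\bar z_n+t\bigl(\mathbf ie^{-\mathbf i\omega}z_n-\bar z_n\bigr).$$

Suppose that $z_n+\bar z_n\ne0$ for all $n$ and all $t\in[0,\delta]$. At $t=0$ all $z_n$ and $\zeta_n$ are positive. By continuity in $t$, the number $z_n$ has an argument $\psi_n\in(-\pi/2,\pi/2)$, and $\zeta_n$ has argument $\psi_{n+1}/d$. In particular, $\operatorname{Re}\zeta_n>0$. If $\psi_n\ge0$, then

$$\tan\frac{\psi_{n+1}}d=\frac{t\bigl(\cos\omega+(1+\sin\omega)\tan\psi_n\bigr)}{2-t\bigl(1-\sin\omega+\cos\omega\tan\psi_n\bigr)}\ge\frac t2\bigl(\cos\omega+(1+\sin\omega)\tan\psi_n\bigr)\ge\frac{t\psi_n}{\alpha_*}.$$

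The last step holds because $\cos\omega+(1+\sin\omega)\tan\psi$ is convex on $[0,\pi/2)$, and its tangent line at $\psi=\omega$ is $2\psi/\alpha_*$.

Take $t=\delta$. Then $\psi_1>0$, and concavity of the arctangent gives

$$\psi_{n+1}\ge d\arctan\frac{\delta\psi_n}{\alpha_*}\ge c\,\psi_n,\qquad\text{where }c=\frac{2d}\pi\arctan\frac{\pi\delta}{2\alpha_*}>1.$$

This contradicts $\psi_n<\pi/2$ for large $n$. ∎

## 3. Proof of Theorem 1.6

**(3.1) A norm on fields.** Operations on vectors $f\in\mathbb C^k$ are coordinatewise, and scalars are identified with constant vectors. In this section, sums over colors are normalized:

$$\mathbf Ef=\frac1k\sum_if_i,\quad\|f\|_1=\mathbf E|f|,\quad\|f\|_2^2=\mathbf E|f|^2,\quad\|f\|_\infty=\max_i|f_i|.$$

A *kernel* is a symmetric complex $k\times k$ matrix $K$ with all $|K_{ij}|\le1$. It acts by $(Kf)_i=\frac1k\sum_jK_{ij}f_j$, so that $\|Kf\|_\infty\le\|f\|_1$.

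We fix $r=\sqrt{0.417}$, $R=\sqrt{1.156}$ and $M=40/31=1/0.775$, and define

$$N(h)=\min_{c\in\mathbb C}\ \max\left\{\frac{\|h-c\|_2}r,\ \frac{\|h-c\|_\infty}R\right\}.$$

This is a norm on $\mathbb C^k$ modulo constants, and $N(h)\le\|h\|_\infty/r$. When $\mathbf Ee^h\ne0$, we put $p(h)=e^h/\mathbf Ee^h$.

Symmetry enters the proof only through the next lemma.

**(3.2) Lemma.** *Let $K$ be a kernel, $f\in\mathbb C^k$ and $\tau\ge0$. There is $c\in\mathbb C$ with $|c|\le\tau$ such that*
$$\|Kf-c\|_2^2\le\|f-\tau\|_2^2+\tau^2.$$

*Proof.* Let $c$ be the point of the disc $|c|\le\tau$ nearest to $\mathbf EKf$. We may assume that $Kf\ne c$. Put $w=\overline{(Kf-c)}/\|Kf-c\|_2$ and $t=|\mathbf E\,w\bar f|$. The choice of $c$ gives $c\,\mathbf Ew=\tau|\mathbf Ew|$. By symmetry and the Cauchy–Schwarz inequality,

$$\|Kf-c\|_2+\tau|\mathbf Ew|=\mathbf E(w\,Kf)=\frac1{k^2}\sum_{i,j}K_{ij}\frac{w_if_j+w_jf_i}2\le\sqrt{\frac{\|f\|_2^2+t^2}2}.$$

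We have $t\le\|f\|_2$ and $t\le\|f-2\tau\|_2+2\tau|\mathbf Ew|$. The right-hand side above increases with $t$, and its derivative is at most $1/2$ for $t\le\|f\|_2$. It is therefore at most

$$\sqrt{\frac{\|f\|_2^2+\|f-2\tau\|_2^2}2}+\tau|\mathbf Ew|=\sqrt{\|f-\tau\|_2^2+\tau^2}+\tau|\mathbf Ew|.$$

The lemma follows. ∎

We also need two elementary estimates for the exponential function.

**(3.3) Lemma.** *Let $|z|\le R$, $\ell=|e^z-0.36|$ and $s=0.648$. Then*
$$0.775\,|e^z|-\operatorname{Re}e^z\le0.485\,(|z|^2-r^2).\tag{3.3.1}$$
*Moreover, there is $g\ge s$, with $g=s$ if $\operatorname{Re}e^z<0.36$, such that*
$$0.1+\frac g2+\frac{\ell^2}{2g}-1.076\operatorname{Re}e^z\le0.77\,(|z|^2-r^2).\tag{3.3.2}$$

*Proof.* Write $z=a+\mathbf i\theta$, $\rho=e^a$ and $y=\theta^2\le1.156-a^2$. For $y\le1.2$, Taylor's formula gives

$$\cos\theta\ge1-\frac y2+0.04y^2\ge0.96-0.42y.\tag{3.3.3}$$

At $y=1.156-a^2$ the last expression equals $0.47448+0.42a^2$. Maximizing a quadratic in $y$, we also get, for $\beta,\gamma>0$,

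$$\beta(1-\cos\theta)-\gamma y\le\frac{(\beta-2\gamma)_+^2}{0.64\,\beta},\tag{3.3.4}$$

where $x_+=\max\{x,0\}$. Let $F_1$ and $F_2$ denote the left side minus the right side in (3.3.1) and (3.3.2), respectively.

*Proof of (3.3.1).* By (3.3.4),

$$F_1\le0.202245-0.225\rho+\frac{(\rho-0.97)_+^2}{0.64\rho}-0.485a^2.$$

- Let $\rho\le0.97$. Since $\rho\ge e^{-0.2}(1.2+a)\ge0.818(1.2+a)$, we get $F_1\le-0.0186-0.18405a-0.485a^2<0$.
- Let $0.97\le\rho\le1.16$. Without its last term, the bound is convex in $\rho$, and it is below $-0.01$ at both endpoints.
- Let $\rho\ge1.16$. Replace $\cos\theta$ in $F_1$ by $0.96-0.42y$. The result increases with $y$, so $F_1\le e^a(0.30052-0.42a^2)-0.358$. On $a\ge0$ the first term is largest at $a=0.3097\ldots$, where it is below $0.356$.

*Proof of (3.3.2).* We have $\ell^2=(\rho-0.36)^2+0.72\rho(1-\cos\theta)$. With $\beta=(1.076+0.36/g)\rho$, inequality (3.3.4) gives

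$$F_2+0.77a^2\le\Phi(\rho,g):=0.42109+\frac g2+\frac{(\rho-0.36)^2}{2g}-1.076\rho+\frac{(\beta-1.54)_+^2}{0.64\beta}.$$

This holds for all $\rho,g>0$ and $y\le1.2$. If $\rho\ge0.94$, then $\operatorname{Re}e^z\ge0.94\cos R>0.36$, so any $g\ge s$ is permitted.

- Let $\rho\le0.94$. Take $g=s$, so that $\beta<1.54$. With $t=1-\rho\in(0,1)$ we have $a^2\ge t^2+t^3$. Expanding $\Phi$ gives $F_2\le-0.0148+0.09t-0.77t^3<0$.

- Let $0.94\le\rho\le4/3$. Take $g=\max\{s,\ell\}$, which minimizes $g/2+\ell^2/(2g)$ over $g\ge s$. The minimum is a convex increasing function of $\ell$, and for fixed $\theta$ the number $\ell$ is convex in $\rho$. Thus, for fixed $\theta$, the function $\Psi(\rho)=F_2+0.77a^2$ is convex, and
$$\begin{aligned}\Psi(0.94)&\le\Phi(0.94,\,0.648)<-0.006,\\ \Psi(1.1)&\le\Phi(1.1,\,0.87)<-0.003,\\ \Psi(4/3)&\le\Phi(4/3,\,1.2)<0.056.\end{aligned}$$
So $F_2\le\Psi<0$ on $[0.94,1.1]$. On $[1.1,4/3]$ we use $a^2\ge0.4a-0.04$ to get $F_2\le\Psi(\rho)-0.308\ln\rho+0.0308$. This bound is convex in $\rho$ and negative at both endpoints.

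- Let $\rho\ge4/3$, so that $a>0.28$. Take $g=0.9\rho$. Then
$$F_2=0.1+\frac{181}{180}\rho+\frac{0.072}\rho-(1.076\rho+0.4)\cos\theta-0.77(a^2+y-0.417).$$
After replacing $\cos\theta$ by $0.96-0.42y$, the expression increases with $y$. Hence
$$F_2\le\chi(a):=e^a(0.496-0.45a^2)+0.072e^{-a}-0.168a^2-0.658.$$
The function $\chi$ is concave for $a\ge0$, with $\chi(0.36)<-0.002$ and $-0.01<\chi'(0.36)<0$. Its tangent line at $0.36$ is negative for all $a\ge0.28$, so $F_2<0$. ∎

**(3.4) Lemma.** *Let $N(h)\le1$. Then $\mathbf Ee^h\ne0$, and for every kernel $K$ and every direction $\xi\in\mathbb C^k$,*
$$\|p(h)\|_1\le M,\tag{3.4.1}$$
$$N\bigl(0.6\,Kp(h)\bigr)\le0.9998,\tag{3.4.2}$$
$$\|\partial_\xi p(h)\|_1\le M^2\|\xi\|_\infty.\tag{3.4.3}$$

*Proof.* Subtracting a constant from $h$, we assume that $\|h\|_2\le r$ and $\|h\|_\infty\le R$. Let $m=e^h$ and $X=\operatorname{Re}\mathbf Em$. Averaging (3.3.1) over the coordinates of $h$ gives $\|m\|_1\le MX$. Hence $|\mathbf Em|\ge X>0$, and (3.4.1) follows.

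Let $g$ and $\ell$ be the vectors obtained by applying Lemma 3.3 to the coordinates of $h$. Define a truncation of $m$ by

$$f=0.36+\frac sg\,(m-0.36).$$

We have $\operatorname{Re}m>0$, and $g=s$ wherever $\operatorname{Re}m<0.36$. Therefore $0<\operatorname{Re}f\le\operatorname{Re}m$. The real number $\tau$ that minimizes $\|f-\tau\|_2^2+\tau^2$ is $\tau=\frac12\operatorname{Re}\mathbf Ef$, which lies in $(0,X/2]$. Lemma 3.2 with this $\tau$ gives $c$ such that $|c|\le X/2$ and

$$\|Kf-c\|_2\le\sqrt{\|f-0.36\|_2^2+0.36^2}\le\frac s2+\frac{\|f-0.36\|_2^2+0.36^2}{2s}=0.1+\mathbf E\,\frac sg\Bigl(\frac g2+\frac{\ell^2}{2g}\Bigr).$$

For the remaining part of $m$,

$$\|K(m-f)\|_2\le\|m-f\|_1=\mathbf E\Bigl(1-\frac sg\Bigr)\ell\le\mathbf E\Bigl(1-\frac sg\Bigr)\Bigl(\frac g2+\frac{\ell^2}{2g}\Bigr).$$

Adding these bounds and averaging (3.3.2), we get $\|Km-c\|_2\le1.076X$. We also have $\|Km-c\|_\infty\le(M+\frac12)X$. After division by $|\mathbf Em|\ge X$, inequality (3.4.2) follows from

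$$\frac{0.6\cdot1.076}r<0.9998,\qquad\frac{0.6\,(M+\frac12)}R<0.9998.$$

To prove (3.4.3), write $p=p(h)$ and $\mu=\|p\|_1$. Then $\partial_\xi p=p\,(\xi-\mathbf Ep\xi)$. Let $\mathbf E'$ and $\operatorname{Var}'$ denote expectation and variance for the probability density $|p|/\mu$. The vector $\zeta=\mu p/|p|$ satisfies $\mathbf E'\zeta=1$ and $\operatorname{Var}'\zeta=\mu^2-1$. Hence

$$|\mathbf Ep\xi-\mathbf E'\xi|^2=\bigl|\mathbf E'(\zeta-1)(\xi-\mathbf E'\xi)\bigr|^2\le(\mu^2-1)\operatorname{Var}'\xi.$$

It follows that $\mathbf E'|\xi-\mathbf Ep\xi|^2\le\mu^2\operatorname{Var}'\xi\le\mu^2\|\xi\|_\infty^2$. Consequently,

$$\|\partial_\xi p\|_1=\mu\,\mathbf E'|\xi-\mathbf Ep\xi|\le\mu^2\|\xi\|_\infty\le M^2\|\xi\|_\infty.\qquad∎$$

**(3.5) Proof of Theorem 1.6.** Let $\Delta\ge10^7$, and put

$$\delta=0.6/\Delta,\qquad\eta=0.6001/\Delta,\qquad C=2000.$$

A *field* on $G$ is a family $x=(x^v)_{v\in V}$ of vectors in $\mathbb C^k$. We put $|x|=\max_v\|x^v\|_\infty$ and $Z_G(x)=Q_G(B,e^x)$. Where $Z_G(x)\ne0$, the *marginal* of a vertex $u$ is the vector $p_G^u(x)$ with coordinates

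$$\frac k{Z_G(x)}\,\frac{\partial Z_G}{\partial x^u_i}(x).$$

Consider the convex set

$$\mathcal D_G=\Bigl\{x:\ N(x^v)\le1-\frac{\deg_Gv}\Delta\ \text{ for all }v\in V\Bigr\}.$$

By induction on $|V|$, we establish the following for every $G$ of maximum degree at most $\Delta$, every symmetric $B\in\mathcal U(\delta)$ and every $x\in\mathcal D_G$.

(3.5.1) $Z_G(x)\ne0$.

(3.5.2) Every marginal $p^u_G(x)$ equals $p(h)$ for some $h$ with $N(h)\le1$.

(3.5.3) $\|\partial_\xi p^u_G(x)\|_1\le C|\xi|$ for every vertex $u$ and every field $\xi$.

The theorem is (3.5.1) at $x=0$.

For the graph with no vertices, $Z_G=1$ and there is nothing to prove. Otherwise, choose any vertex $u$. Let $G'=G-u$, and let $x'$ be the restriction of $x$ to $G'$. For each neighbor $v$ of $u$, written $v\sim u$, we have $b^{uv}_{ij}=1+\delta K^v_{ij}$ for some kernel $K^v$.

For a color $i$, define a field $y(i)$ on $G'$ by $y(i)^v_j=\ln b^{uv}_{ij}$ if $v\sim u$, and $y(i)^v=0$ otherwise. We use the principal logarithm, so

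$$|y(i)|\le\eta,\qquad|y(i)^v_j-\delta K^v_{ij}|\le\delta^2\quad(v\sim u).$$

Each neighbor of $u$ loses one edge in $G'$, and $\eta/r<1/\Delta$. Hence the segment from $x'$ to $x'+y(i)$ lies in $\mathcal D_{G'}$, where $Z_{G'}$ has no zeros. Integrating the logarithmic derivative along it gives $Z_{G'}(x'+y(i))=Z_{G'}(x')e^{h_i}$, with

$$h_i=\sum_{v\sim u}\int_0^1\mathbf E\Bigl(y(i)^v\;p^v_{G'}\bigl(x'+ty(i)\bigr)\Bigr)\,dt.\tag{3.5.4}$$

Summing over the color of $u$, we obtain

$$Z_G(x)=Z_{G'}(x')\sum_ie^{x^u_i+h_i}.\tag{3.5.5}$$

The segments are compact, so both formulas also hold in a neighborhood of $x$.

By (3.5.3) for $G'$, each marginal in (3.5.4) differs from $p^v_{G'}(x')$ by at most $C\eta$ in the norm $\|\cdot\|_1$. By (3.5.2) and (3.4.1), $\|p^v_{G'}(x')\|_1\le M$. Therefore

$$\Bigl\|h-\delta\sum_{v\sim u}K^vp^v_{G'}(x')\Bigr\|_\infty\le(C\eta^2+M\delta^2)\deg u.$$

Applying (3.5.2) and (3.4.2) to each term of the sum, we get

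$$N(h)\le\frac{\deg u}\Delta\left(0.9998\,\frac{\Delta\delta}{0.6}+\frac{\Delta(C\eta^2+M\delta^2)}r\right).\tag{3.5.6}$$

The expression in parentheses is at most $0.9998+1120/\Delta<1$. Hence $N(x^u+h)\le1$, and (3.5.1) follows from (3.5.5) and Lemma 3.4. Since $h$ does not depend on $x^u$, formula (3.5.5) also gives $p^u_G(x)=p(x^u+h)$. This proves (3.5.2).

Finally, differentiating (3.5.4) and using (3.5.3) for $G'$ gives $\|\partial_\xi h\|_\infty\le\Delta\eta C|\xi|$. By (3.4.3),

$$\|\partial_\xi p^u_G(x)\|_1\le M^2(1+\Delta\eta C)\,|\xi|.\tag{3.5.7}$$

The coefficient equals $\frac{1600}{961}\cdot1201.2$, which is less than $C=2000$. This proves (3.5.3) and completes the induction.

For $\Delta\ge1000$, we run the same induction with $\delta=0.58/\Delta$, $\eta=0.5802/\Delta$ and $C=50$. The expression in parentheses in (3.5.6) is then at most $29/30+27/\Delta<1$. The coefficient in (3.5.7) is $\frac{1600}{961}\cdot30.01<50$. ∎

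## References

[Ba16] A. Barvinok, *Combinatorics and Complexity of Partition Functions*, Algorithms and Combinatorics 30, Springer, 2016.

[BS17] A. Barvinok and P. Soberón, *Computing the partition function for graph homomorphisms*, Combinatorica 37 (2017), 633–650; arXiv:1406.1771.

[CLV21] Z. Chen, K. Liu and E. Vigoda, *Spectral independence via stability and applications to Holant-type problems*, arXiv:2106.03366.

[GGH22] A. Galanis, L. A. Goldberg and A. Herrera-Poyatos, *The complexity of approximating the complex-valued Ising model on bounded degree graphs*, SIAM Journal on Discrete Mathematics 36 (2022); arXiv:2105.00287.

[GK12] D. Gamarnik and D. Katz, *Correlation decay and deterministic FPTAS for counting colorings of a graph*, Journal of Discrete Algorithms 12 (2012), 29–47.

[PR17] V. Patel and G. Regts, *Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials*, SIAM Journal on Computing 46 (2017), 1893–1919.

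[PRS23] V. Patel, G. Regts and A. Stam, *A near-optimal zero-free disk for the Ising model*, arXiv:2311.05574.

[Re23] G. Regts, *Absence of zeros implies strong spatial mixing*, Probability Theory and Related Fields 186 (2023); arXiv:2111.04809.

[We06] D. Weitz, *Counting independent sets up to the tree threshold*, Proceedings of the 38th ACM Symposium on Theory of Computing, 2006, 140–149.
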